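\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{Question}[thm]{Question}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Exp{\operatorname{Exp}}
\def\sbs{\subset}
\def\sm{\setminus}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}

\begin{document}

\title{Doubly transitive universal minimal compact $G$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uspenskij proved that a topological group $G$ never acts 3-transitively on its universal minimal compact $G$-space $M_G$. By a theorem of Pestov, 2-transitivity does occur: $M_G=S^1$ for the group $G=H_+(S^1)$. We show that for Polish groups this is essentially the only example. If $G$ is $\omega$-narrow or $M_G$ is metrizable, and the action is 2-transitive, then either $M_G$ has two points, or $M_G$ is a circle on which $G$ acts as a dense subgroup of $H_+(S^1)$. For an arbitrary topological group with infinite $M_G$, we show that there are at least four orbits on triples of distinct points unless $M_G$ is a cyclically ordered continuum.
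\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a topological group. By a {\em compact $G$-space} we mean a non-empty compact Hausdorff space with a continuous action of $G$. It is {\em minimal} if all orbits are dense. Up to isomorphism, exactly one minimal compact $G$-space admits a {\em $G$-map} (a continuous equivariant map) to every compact $G$-space. This is the {\em universal minimal compact $G$-space} $M_G$, also called the universal minimal flow. For a compact space $X$ we write $H(X)$ for its homeomorphism group with the compact-open topology, and $X^{[n]}$ for the space of $n$-tuples of distinct points. An action on $X$ is {\em $n$-transitive} if $X^{[n]}$ consists of exactly one orbit.

Veech \cite{V} proved that every locally compact group $G$ acts freely on $M_G$. Large groups behave differently. Pestov \cite{P} showed that $M_G=S^1$ for the group $G=H_+(S^1)$ of orientation-preserving homeomorphisms of the circle, and this action is 2-transitive. Answering a question of Pestov, Uspenskij \cite{U1} showed that the action of a topological group $G$ on $M_G$ is never 3-transitive.

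Uspenskij's tool, the space of maximal chains of closed sets, has since been applied to many groups. Glasner and Weiss \cite{GW} identified it with $M_{H(K)}$ when $K$ is the Cantor set. Gutman, Tsankov and Zucker \cite{GTZ} proved that $M_G$ is not metrizable for locally transitive groups of homeomorphisms of the Hilbert cube and of closed manifolds of dimension $>1$. For other continua see \cite{BCV,Iy,BK}. These results concern particular classes of groups. As far as we know, Uspenskij's theorem has remained the best general restriction on multiple transitivity, and the 2-transitive case has not been described.

Our main result is a converse to Pestov's theorem. Recall that $G$ is {\em $\omega$-narrow} if it is covered by countably many translates of each neighbourhood of the identity. All separable groups, and in particular all Polish groups, are $\omega$-narrow.

\begin{thm}\label{main}
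Let $G$ be a topological group which acts 2-transitively on $M_G$. Suppose that $G$ is $\omega$-narrow or that $M_G$ is metrizable. Then either $|M_G|=2$, or $M_G$ is a circle and the image of $G$ in $H(M_G)$ is a dense subgroup of $H_+(S^1)$.
\end{thm}

Together with Pestov's theorem, this gives a characterization. {\em If $K$ is an infinite compact metrizable space and $G$ is a closed 2-transitive subgroup of $H(K)$, then the $G$-space $K$ is isomorphic to $M_G$ if and only if $K$ is a circle and $G=H_+(K)$.} In particular, for the Hilbert cube, Menger manifolds and manifolds of dimension $>1$, 2-transitivity already rules out universality.

For arbitrary groups one has to allow non-metrizable circles (Example~\ref{arens}). A {\em generalized circle} is the one-point compactification of a non-empty connected linearly ordered space without endpoints. It carries a cyclic order, which the topology determines up to reversal. An action of $G$ on a space $Y$ is {\em micro-transitive} if $Vy$ is a neighbourhood of $y$ for every $y\in Y$ and every neighbourhood $V$ of the identity.

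\begin{thm}\label{general}
Let $G$ be any topological group for which $X=M_G$ is infinite. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] the action of $G$ on $X^{[2]}$ is transitive and micro-transitive;
\item[(b)] $G$ has at most three orbits on $X^{[3]}$.
\end{enumerate}
Then $X$ is a generalized circle, and $G$ preserves its cyclic order.
\end{thm}

A group preserving a cyclic order is not 3-transitive, so part (b) contains Uspenskij's theorem, the case of finite $M_G$ being trivial. We have not been able to remove micro-transitivity from (a).

\begin{Question}
Let $G$ be an arbitrary topological group acting 2-transitively on an infinite $M_G$. Must $M_G$ be a generalized circle?
\end{Question}

By our results, a counterexample would be a non-metrizable continuum with at least four orbits on triples.

Besides Veech's theorem we use the theorem of Effros \cite{E}: {\em every continuous transitive action of a Polish group on a Polish space is micro-transitive}. The idea of applying it to $X^{[2]}$ is due to Ungar \cite{Un}. Its conclusion can fail for non-metrizable homogeneous continua \cite{BP}.

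\section{Invariant chains}\label{chains}

We write $X=M_G$ and denote the stabilizer of $p\in X$ by $G_p$. As observed in \cite{U1}, $G_p$ fixes a point in every compact $G$-space, namely the image of $p$ under a $G$-map. If $X$ is finite, then $G_p$ fixes a linear order on $X$ and so acts trivially. In that case 2-transitivity forces $|X|=2$.

In this section and the next, {\em $X$ is infinite and the action is 2-transitive}. Then $X$ has no isolated points. The action is also primitive: the only invariant equivalence relations are the two trivial ones, and $G_p$ is a maximal subgroup.

\begin{prop}\label{conn}
The space $X$ is connected, and so is $X\sm\{p\}$ for every $p\in X$.
\end{prop}

\begin{proof}
Suppose $X$ is not connected. By primitivity its components are points, so the family $\mathcal B$ of non-empty clopen sets is a base. Let $\Psi$ be the set of all $c\in\prod_{U\in\mathcal B}U$ such that
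\[
c(U)\in U'\sbs U\ \Longrightarrow\ c(U')=c(U)\qquad(U,U'\in\mathcal B).
\]
This set is closed in the product. It is non-empty, since $c(U)$ can be taken to be the first point of $U$ in a well-ordering of $X$. The formula $(gc)(U)=g\,c(g^{-1}U)$ defines an action on $\Psi$, which is continuous because $g\mapsto g^{-1}U$ is locally constant. Hence $G_p$ fixes some $c\in\Psi$. The range of $c$ is $G_p$-invariant and dense, so it contains $X\sm\{p\}$.

Choose $U_n\in\mathcal B$ with $p\notin U_0$ and $U_{n+1}\sbs U_n\sm\{c(U_n)\}$. Let $q$ be a cluster point of the sequence $c(U_n)$. Then $q\in\bigcap U_n$, and $q=c(W)$ for some $W\in\mathcal B$. Pick $n$ with $c(U_n)\in W$. We get $q=c(W\cap U_n)=c(U_n)\notin U_{n+1}$, a contradiction.

Every non-degenerate Hausdorff continuum has a non-cut point. The second assertion therefore follows from transitivity.
\end{proof}

Let $\Exp X$ be the space of non-empty closed subsets of $X$ with the Vietoris topology. Uspenskij \cite[Section 2]{U1} proved that the maximal chains in $\Exp X$ form a compact $G$-subspace of $\Exp\Exp X$. Fix a $G$-map $p\mapsto C_p$ of $X$ to this subspace. A maximal chain contains the intersection of each of its non-empty subfamilies. The least member of $C_p$ is a $G_p$-invariant singleton, so it is $\{p\}$.

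For $y\ne p$ let $F(p,y)$ be the least member of $C_p$ containing $y$. For $x,y\ne p$ put
\[
x\le_p y\iff F(p,x)\sbs F(p,y)\iff x\in F(p,y).
\]
This is a total preorder on $X\sm\{p\}$. We write $<_p$ for its strict part and $\sim_p$ for the associated equivalence relation. Each of the formulas $x\le_py$, $x<_py$, $x\sim_py$ is understood to include $x,y\ne p$. Thus
\begin{equation}\label{strict}
x<_py\iff x\ne p\ \text{ and }\ y\notin F(p,x).
\end{equation}
These ternary relations are $G$-invariant. Since $C_p$ has a member other than $\{p\}$ and $X$, there are points with $x<_py$. By 2-transitivity, for every $x\ne p$ there are $u,v$ with $u<_px<_pv$.

\begin{prop}\label{circle}
Suppose that $\le_p$ is a linear order, that the rays $\{x:x<_pa\}$ and $\{x:a<_px\}$ are open in $X$, and that the segments $\{x:a\le_px\le_pb\}$ are compact. Then $X$ is a generalized circle, and $G$ preserves its cyclic order.
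\end{prop}

\begin{proof}
On each segment the given topology is compact and finer than the order topology, so the two agree there. The open intervals cover $X\sm\{p\}$ and are open in both topologies. Hence the topologies agree on $X\sm\{p\}$, and $X$ is a generalized circle by Proposition~\ref{conn}. The elements of $G$ preserving the cyclic order form a subgroup of index at most 2. It contains $G_p$, a maximal subgroup of infinite index, so it equals $G$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

Let $\bar G$ be the closure of the image of $G$ in $H(X)$. A $G$-map between compact $\bar G$-spaces is a $\bar G$-map, so $X=M_{\bar G}$. Condition (a) of Theorem~\ref{general} passes from $G$ to $\bar G$. In the propositions of this section we therefore assume that {\em $G$ is a closed subgroup of $H(X)$ satisfying} (a). In particular, for $q\ne p$ and every neighbourhood $V$ of the identity, $(V\cap G_p)q$ is a neighbourhood of $q$.

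The main point is that the classes of $\sim_p$ are discrete. Otherwise they would form a structure so rigid that $G$ would be locally compact, contrary to Veech's theorem. A phenomenon of the same kind is known for automorphism groups of compact buildings \cite{BS}.

The map $F:X^{[2]}\to\Exp X$ is equivariant, hence continuous by (a). By \eqref{strict}, the set $\{(p,x,y):x<_py\}$ is then open in $X^3$. For $z\ne p$ and $x\ne y$ define closed sets
\begin{gather*}
A^-(p,z)=X\sm\{u:z<_pu\},\qquad A^+(p,z)=X\sm\{u:u<_pz\},\\
L(p,z)=A^-(p,z)\cap A^+(p,z)=\{p\}\cup\{u:u\sim_pz\},\\
E(x,y)=X\sm\{q:x<_qy\ \text{ or }\ y<_qx\}.
\end{gather*}

\begin{prop}\label{half}
The set $A^-(p,z)$ is the closure of $\{u:u<_pz\}$, and $A^+(p,z)$ is the closure of $\{u:z<_pu\}$. The sets $L(p,z)$ and $E(x,y)$ are nowhere dense.
\end{prop}

\begin{proof}
For $x\ne p$ let $D_x\sbs A^-(p,x)$ be the closure of $\{u:u<_px\}$. If $x\notin D_x$ for one $x\ne p$, then the same holds for all $x\ne p$. In that case $\{u:z\le_pu\}$ is a non-empty proper clopen subset of $X\sm\{p\}$, contrary to Proposition~\ref{conn}. Thus $x\in D_x\sbs D_z$ whenever $x\le_pz$. The sets $D_x$ form a chain of non-empty compact sets, so they have a common point. This point must be $p$, since $y\notin D_x$ when $x<_py$. Hence $D_z=A^-(p,z)$. The proof for $A^+$ is symmetric. The set $L(p,z)$ is the boundary of the open set $\{u:u<_pz\}$, so it is nowhere dense.

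Suppose $E(x,y)$ has an interior point $q$. We may take $q\ne x,y$. For $g$ near the identity we have $x\sim_{g^{-1}q}y$, that is, $gx\sim_qgy$. Letting $g$ range over a neighbourhood of the identity in $G_x$, we find that $L(q,x)$ is a neighbourhood of $y$. This is impossible.
\end{proof}

We now pass to limits of graphs, as in \cite{U2}. Identify each element of $G$ with its graph, and let $\cR$ be the closure of $G$ in $\Exp(X^2)$. For $R\in\cR$ put $R(x)=\{x':(x,x')\in R\}$ and $R(A)=\bigcup_{x\in A}R(x)$. The family $\cR$ is stable under inversion and under composition with elements of $G$ on either side. The sets $R(x)$ and $R^{-1}(x)$ are non-empty, and $R(A)$ is closed if $A$ is closed. Every $R\in\cR$ has the following property:
\begin{equation}\label{mono}
\begin{gathered}
\text{if $(q,q'),(x,x'),(y,y')\in R$ and $x<_qy$,}\\
\text{then $y'<_{q'}x'$ does not hold.}
\end{gathered}
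\end{equation}
Indeed, the elements of $G$ have this property, and its failure is an open condition on $R$. Call $z$ a {\em multiple point} of $R$ if $|R^{-1}(z)|\ge2$.

\begin{prop}\label{mult}
For every $z\in X$ and every neighbourhood $\cU$ of the diagonal in $X^2$, the point $z$ is a multiple point of some $R\in\cR$ with $R\sbs\cU$.
\end{prop}

\begin{proof}
Let $T_\cU$ be the set of all multiple points of relations $R\in\cR$ with $R\sbs\cU$. Suppose $T_\cU$ is empty for some $\cU$, which we may take closed and symmetric. Then each member of the compact set $\{R\in\cR:R\sbs\cU\}$ is a bijection with closed graph, that is, a homeomorphism. On $H(X)$ the Vietoris topology of graphs coincides with the compact-open topology, and $G$ is closed in $H(X)$. So this set is a compact neighbourhood of the identity in $G$. By Veech's theorem $G$ acts freely on $X$, which contradicts 2-transitivity.

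Thus all $T_\cU$ are non-empty, and by compactness there is $z\in\bigcap_\cU\overline{T_\cU}$. Given $\cU$, choose a neighbourhood $\cV$ of the diagonal with $\cV\circ\cV\sbs\cU$. The points $g^{-1}z$, where $g\in G$ and $g\sbs\cV$, form a neighbourhood of $z$. One of them is a multiple point of some $R\in\cR$ with $R\sbs\cV$, and then $z$ is a multiple point of $g\circ R\sbs\cU$. Hence $\bigcap_\cU T_\cU$ is non-empty. Conjugation shows that this set is $G$-invariant, so it equals $X$.
\end{proof}

Fix $R\in\cR$. Let $Z$ be the complement of the union of all open sets $U$ for which $R(U)$ is nowhere dense. Then
\begin{equation}\label{onto}
R(Z)=X.
\end{equation}
To see this, let $D$ be a closed set disjoint from $R(Z)$. The compact set $R^{-1}(D)$ is covered by finitely many open sets with nowhere dense images, so $D\sbs R(R^{-1}(D))$ is nowhere dense. Since $R(Z)$ is closed, \eqref{onto} follows.

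Say that $q$ {\em splits} $y$ if $q\notin R^{-1}(y)$ and $r<_qs$ for some $r,s\in R^{-1}(y)$. For fixed $y$ this is an open condition on $q$.

\begin{prop}\label{key}
Suppose that $z$ is not isolated in $L(p,z)$ for any pair $p\ne z$. Let $q$ split $y$, and let $q'\in R(q)$. Then:
\begin{enumerate}
\item $q$ splits every point of $L(q',y)\sm R(q)$;
\item $q\notin Z$;
\item $R(U)\sbs L(q',y)$ for some neighbourhood $U$ of $q$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $r,s\in R^{-1}(y)$ with $r<_qs$. Note that $y\notin R(q)$, so $q'\ne y$.

(1) If $v<_{q'}y$ and $v\in R(u)$, then $u\in A^-(q,r)$ by \eqref{mono}. Taking closures and using Proposition~\ref{half}, we get $A^-(q',y)\sbs R(A^-(q,r))$. In the same way $A^+(q',y)\sbs R(A^+(q,s))$. Hence for every $w\in L(q',y)\sm R(q)$ there are $r_1,s_1\in R^{-1}(w)$ with
\[
r_1\le_qr<_qs\le_qs_1.
\]

(2) The point $y$ is not isolated in $L(q',y)$ and lies outside the closed set $R(q)$. So we can choose $w,r_1,s_1$ as above with $w\ne y$. The set $\{t:r_1<_ts\text{ and }r<_ts_1\}$ is an open neighbourhood of $q$. By \eqref{mono} its image under $R$ lies in $E(y,w)$, which is nowhere dense.

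(3) By \eqref{mono}, the image of the open set $\{u:r<_qu<_qs\}$ lies in the nowhere dense set $L(q',y)$. This open set therefore misses $Z$, and $Z$ is the union of the compact sets
\[
Z^-=Z\cap A^-(q,r),\qquad Z^+=Z\cap A^+(q,s).
\]
Since $q\notin Z$, we have $u<_qs$ for all $u\in Z^-$ and $r<_qu$ for all $u\in Z^+$. By compactness these inequalities persist when $q$ is replaced by any point $t$ of some neighbourhood $U$ of $q$. We may assume that $U$ misses $R^{-1}(y)$.

Let $t\in U$ and $t'\in R(t)$. Then $t'\ne y$, and \eqref{mono} gives
\[
R(Z^-)\sbs A^-(t',y),\qquad R(Z^+)\sbs A^+(t',y).
\]
By \eqref{onto}, the closed set $R(Z^-)$ contains $X\sm A^+(t',y)$, whose closure is $A^-(t',y)$. So the first inclusion is an equality, and by symmetry so is the second. Thus $L(t',y)=R(Z^-)\cap R(Z^+)$ does not depend on $t$ or $t'$. It follows that $t'\in L(t',y)=L(q',y)$.
\end{proof}

\begin{prop}\label{discrete}
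For all $p\ne z$ the point $z$ is isolated in $L(p,z)$.
\end{prop}

\begin{proof}
Suppose not. By 2-transitivity, the hypothesis of Proposition~\ref{key} holds. Fix $p\ne z$, a point $w\in L(p,z)\sm\{p,z\}$, and a point $b\notin E(z,w)$. Since strict inequalities are open conditions, there are open sets $W\ni w$ and $B\ni b$ such that $p\notin\overline W$ and
\begin{equation}\label{apart}
L(b',z)\cap L(b',w')=\{b'\}\qquad(b'\in B,\ w'\in W).
\end{equation}
If $g\in G_z$ is near the identity, then $gw\in L(gp,z)\cap W$. So by (a) there is an open set $P\ni p$, disjoint from $W\cup\{z\}$, such that $L(p',z)$ meets $W$ for every $p'\in P$.

By Proposition~\ref{mult}, $z$ is a multiple point of some $R\in\cR$ which is so close to the diagonal that
\[
R(p)\sbs P,\qquad R(b)\sbs B,\qquad R(R^{-1}(y))\ne X\ \text{ for all }y\in X.
\]
Since $R$ is closed, the first two inclusions also hold at all points near $p$ and near $b$, respectively.

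We claim that every $R^{-1}(y)$ is nowhere dense. If $R^{-1}(y)$ has interior points, then it is not contained in any set $L(q,r)$. Hence every $q\notin R^{-1}(y)$ splits $y$, and $Z\sbs R^{-1}(y)$ by Proposition~\ref{key}(2). Now \eqref{onto} gives $R(R^{-1}(y))=X$, contrary to the choice of $R$. This proves the claim.

If $y$ is a multiple point and $r,s\in R^{-1}(y)$ are distinct, then every point outside $R^{-1}(y)\cup E(r,s)$ splits $y$. So the points which split $y$ form a dense open set.

Choose $q$ which splits $z$ and satisfies $R(q)\sbs P$. Pick $q'\in R(q)$ and $w'\in L(q',z)\cap W$. Since $w'\notin R(q)$, Proposition~\ref{key}(1) shows that $w'$ is a multiple point. We can therefore choose $t$ which splits both $z$ and $w'$ and satisfies $R(t)\sbs B$. Pick $t'\in R(t)$. By Proposition~\ref{key}(3) and \eqref{apart}, some neighbourhood $U$ of $t$ satisfies
\[
R(U)\sbs L(t',z)\cap L(t',w')=\{t'\}.
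\]
Then $U\sbs R^{-1}(t')$, which contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(a)]
Fix $p$. Call a subset of $X\sm\{p\}$ {\em monotone} if it is compact and $\le_p$ is a linear order on it. The topology of such a set is its order topology.

Every $z\ne p$ has a monotone neighbourhood. Indeed, by Proposition~\ref{discrete} there are a neighbourhood $N_1$ of $z$ and a symmetric neighbourhood $V$ of the identity with $VN_1\cap L(p,z)=\{z\}$. Take a compact neighbourhood $N\sbs N_1\cap(V\cap G_p)z$ of $z$. Let $x,y\in N$ and $x\sim_py$. Write $x=hz$ with $h\in V\cap G_p$. Then $h^{-1}y\in VN_1\cap L(p,z)$, so $y=x$.

Call a connected monotone set an {\em arc}. An arc meets every class of $\sim_p$ between its endpoints. Since $X$ is a continuum, the interior of $N$ contains a non-degenerate continuum. This is an arc, with endpoints $a<_pb$, say, and it contains the non-empty open set $\{x\in\operatorname{Int}N:a<_px<_pb\}$. By transitivity of $G_p$, every point of $X\sm\{p\}$ lies in the interior of an arc.

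Next, the union of two intersecting arcs $J_1,J_2$ is an arc. To prove this, consider
\[
I=\{x\in J_1:\min J_2\le_px\le_p\max J_2\}.
\]
This is a segment of $J_1$, so it is connected. For $x\in I$ let $\sigma(x)$ be the unique point of $J_2$ with $\sigma(x)\sim_px$. The map $\sigma$ has closed graph and hence is continuous. Its set of fixed points is non-empty and closed. It is also open in $I$, because every point has a monotone neighbourhood. So $\sigma$ is the identity, which means that $J_1\cup J_2$ is monotone.

Thus ``to lie in a common arc'' is an equivalence relation on $X\sm\{p\}$ with open classes. By Proposition~\ref{conn}, any two points lie in a common arc. Hence $\le_p$ is a linear order, and each of its segments is a closed subset of an arc. Proposition~\ref{circle} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $X$ is infinite. If $G$ is $\omega$-narrow, take a non-constant $\varphi\in C(X)$. Since $G$ acts on $C(X)$ continuously and by isometries, the orbit of $\varphi$ is separable. By primitivity this orbit separates the points of $X$. So $X$ is metrizable under either hypothesis.

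The group $\bar G$ is then Polish, and by the Effros theorem it satisfies (a). By Theorem~\ref{general}(a), $X$ is a metrizable generalized circle, that is, a circle, and $\bar G\sbs H_+(S^1)$. Equality is proved in Proposition~\ref{dense} of the Appendix.
\end{proof}

\section{Orbits on triples}

\begin{proof}[Proof of Theorem~\ref{general}(b)]
We first check that the action is 2-transitive. If it is not transitive, partition $X$ into invariant sets $A$ and $B$, with $A$ infinite and $B$ non-empty. Triples of the types $AAA$, $AAB$, $ABA$, $BAA$ give four orbits. So the action is transitive.

Suppose $G_p$ is not transitive on $X\sm\{p\}$. If this set can be partitioned into two $G_p$-invariant sets with at least two points each, then the triples $(p,x,y)$ give four orbits. Otherwise $G_p$ fixes exactly one point $q\ne p$. Then $G_q$ also has exactly two fixed points, and since $G_p\sbs G_q$ these are $q$ and $p$. We obtain an invariant partition of $X$ into pairs. A triple may contain no such pair, or contain one in any of three positions, so again there are four orbits.

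Hence the action is 2-transitive, and Section~\ref{chains} applies. Partition $X^{[3]}$ into invariant sets $O_<$, $O_>$, $O_\sim$, placing $(p,x,y)$ according as $x<_py$, $y<_px$ or $x\sim_py$. Transposing the last two coordinates interchanges the non-empty sets $O_<$ and $O_>$. So each of them is one orbit, and $O_\sim$ is either empty or one orbit. The cyclic shift $(p,x,y)\mapsto(x,y,p)$ either fixes all orbits or permutes three orbits cyclically.

\smallskip
{\em Case 1: the shift fixes all orbits.} Then $x<_py$ implies $y<_xp$. Suppose $x\sim_py$ and $x\ne y$, so that also $p\sim_xy$. Choose $w$ with $x<_pw$. Then $w<_xp\sim_xy$, whence $y<_wx$. Interchanging $x$ and $y$ gives $x<_wy$, a contradiction. So $\le_p$ is a linear order.

Its rays $\{x:a<_px\}=X\sm F(p,a)$ and $\{x:x<_pa\}=X\sm F(a,p)$ are open. Let $a<_pb$. Then $b<_ap$, so $p\notin F(a,b)$. If $a<_px<_pb$, then $b<_xp<_xa$, and so $x<_ab$. The segment from $a$ to $b$ is therefore a closed subset of the compact set $F(a,b)\sbs X\sm\{p\}$. Proposition~\ref{circle} gives the conclusion of the theorem.

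\smallskip
{\em Case 2: the shift permutes three orbits cyclically.} We show that this cannot happen. Every three-point set now has exactly one point $v$ such that the other two are $\sim_v$-equivalent. In the triples of the orbit $O_<$ this point is either always the second or always the third. So one of the following holds for all $(p,x,y)\in X^{[3]}$:
\[
\text{(i)}\quad x<_py\iff p\sim_xy;\qquad\qquad
\text{(ii)}\quad x<_py\iff p\sim_yx.
\]

Under (i), removing any point $p$ from a class of $\sim_x$ leaves the non-empty open set $X\sm F(p,x)$. Hence all classes of $\sim_x$ are open, contrary to Proposition~\ref{conn}.

Under (ii), the set $K(p,q)=\{p\}\cup\{x:x<_pq\}$ is the $\sim_q$-class of $p$. Therefore $F(p,q)=F(q,p)$ is the disjoint union of $K(p,q)$ and $K(q,p)$. Both parts are dense in $F(p,q)$. Indeed, each member of $C_p$ either lies in $K(p,q)$ or contains $F(p,q)$. So for any $y\in K(q,p)$ the closed set $\overline{K(p,q)}\cup\{y\}$ belongs to $C_p$ by maximality, and hence equals $F(p,y)=F(p,q)$. There are at least two choices of $y$, so $\overline{K(p,q)}=F(p,q)$. The same argument applies to $K(q,p)$.

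Using this density, choose non-empty relatively open sets $U_n\sbs F(p,q)\sm\{p\}$ and points $x_n\in U_n\cap K(p,q)$ such that
\[
\overline{U_{n+1}}\sbs U_n\sm F(p,x_n).
\]
Let $y$ be a cluster point of $(x_n)$. Then $x_n<_py$ for all $n$. If $x<_py$, then $X\sm F(p,x)$ is a neighbourhood of $y$, so $x<_px_n$ for some $n$. Thus $K(p,y)=\bigcup_nF(p,x_n)$ is an $F_\sigma$-set. By 2-transitivity, so are $K(p,q)$ and $K(q,p)$. Being complementary in $F(p,q)$, they are then disjoint dense $G_\delta$-subsets of this compact space. This contradicts the Baire category theorem.
\end{proof}

\begin{example}\label{arens}
Non-metrizable circles do occur in Theorem~\ref{general}. Arens \cite{A} showed that the lexicographically ordered continuum $[0,1]^\omega$ is isomorphic to each of its non-degenerate segments. Identify its endpoints to get a generalized circle $X$, and let $G\sbs H(X)$ be the group preserving the cyclic order. Gluing isomorphisms between segments shows that (a) and (b) hold, and that $G_p$ is transitive on the $n$-point subsets of $X\sm\{p\}$ for every $n$. By \cite{P}, a group of order automorphisms with the last property has a fixed point in every compact space on which it acts continuously. This is proved there for the permutation group topology, so it also holds for the coarser compact-open topology. Since $X=G/G_p$, it follows that $X=M_G$.
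\end{example}

\begin{remark}
In Theorem~\ref{main} transitivity would not suffice, since $M_G=G$ for compact $G$. Nor would multiple transitivity on a comeagre set. Let $G$ be the group of affine homeomorphisms of the Poulsen simplex. Then $M_G$ is the simplex itself \cite{BLLM}, which is homeomorphic to the Hilbert cube, and $G$ is $n$-transitive for every $n$ on the dense $G_\delta$-set of extreme points \cite{LOS}.
\end{remark}

\section{Appendix: Identification of the group}

It remains to identify the group in Theorem~\ref{main}. Giblin and Markovic \cite{GM} classified the closed transitive subgroups of $H_+(S^1)$ which contain a non-constant path. We do not know in advance that our group contains one, so we argue directly from Proposition~\ref{mult}.

\begin{prop}\label{dense}
Let $G$ be a closed 2-transitive subgroup of $H_+(S^1)$ such that the $G$-space $X=S^1$ is $M_G$. Then $G=H_+(S^1)$.
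\end{prop}

\begin{proof}
By the Effros theorem, Section~\ref{proof} applies. A relation $R\in\cR$ close to the diagonal lifts to a limit of increasing homeomorphisms of $\R$. This limit is a monotone relation with both projections equal to $\R$. Hence each $R(x)$ is a point or a closed arc, and it is a point for all but countably many $x$.

Let $S\sbs X^n$ be a closed invariant set which meets $X^{[n]}$. We show by induction on $i=0,\dots,n$ that $S$ contains a product
\[
J_1\times\dots\times J_i\times\{x_{i+1}\}\times\dots\times\{x_n\}
\]
with pairwise disjoint factors, where the $J_l$ are non-degenerate closed arcs. This is clear for $i=0$. Suppose we have such a product with $i-1$ arcs. Let $\varepsilon>0$ be much smaller than the lengths of these arcs and the distances between the factors.

Apply Proposition~\ref{mult} and pass to the inverse relation. We get $R\in\cR$ which moves points by less than $\varepsilon$ and for which $R(x_i)$ is a non-degenerate arc. For $j>i$ the map $k\mapsto kx_j$ is open on the Polish group $G_{x_i}$. By the Baire category theorem there is $k\in G_{x_i}$, moving points by less than $\varepsilon$, such that every $R(kx_j)$ with $j>i$ is a singleton $\{y_j\}$. Choose $g_m\in G$ converging to $R\circ k$ in $\cR$.

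Given $y\in R(x_i)$, take $u_m\to x_i$ with $g_mu_m\to y$. By micro-transitivity, $u_m=h_mx_i$ for some $h_m\to1$ in $G$. Then $g_mh_mx_i\to y$, and $g_mh_mx_j\to y_j$ for $j>i$. For large $m$ the map $g_mh_m$ moves points by less than $3\varepsilon$, so $g_mh_mJ_l$ contains the middle third $J_l'$ of $J_l$. Since $S$ is closed and invariant,
\[
J_1'\times\dots\times J_{i-1}'\times R(x_i)\times\{y_{i+1}\}\times\dots\times\{y_n\}\sbs S.
\]
The factors are again pairwise disjoint, and the induction is complete.

Taking $i=n$, we see that the orbit closure of any $\xi\in X^{[n]}$ has non-empty interior. This interior is invariant and meets the orbit, so it contains $\xi$. Consequently every relatively closed invariant subset of $X^{[n]}$ is open. In particular, $\overline{G\xi}$ contains the connected set $H_+(S^1)\xi$. As $n$ and $\xi$ are arbitrary, $G$ is dense in $H_+(S^1)$ for the topology of pointwise convergence. On $H_+(S^1)$ this topology coincides with the compact-open topology, so $G=H_+(S^1)$.
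\end{proof}

\begin{thebibliography}{99}

\bibitem{A} R. Arens, {\em On the construction of linear homogeneous continua}, Bol. Soc. Mat. Mexicana {\bf 2} (1945), 33--36.

\bibitem{BLLM} D. Barto\v sov\'a, J. L\'opez-Abad, M. Lupini and B. Mbombo, {\em The Ramsey property for Banach spaces and Choquet simplices}, J. Eur. Math. Soc. {\bf 24} (2022), 1353--1388.

\bibitem{BCV} G. Basso, A. Codenotti and A. Vaccaro, {\em Surfaces and other Peano continua with no generic chain}, arXiv:2403.08667.

\bibitem{BP} D. P. Bellamy and K. F. Porter, {\em A homogeneous continuum that is non-Effros}, Proc. Amer. Math. Soc. {\bf 113} (1991), 593--598.

\bibitem{BK} J. Boro\'nski and A. Kwiatkowska, {\em Universal minimal flows of the homeomorphism groups of pseudo-solenoids are non-metrizable}, arXiv:2607.02138.

\bibitem{BS} K. Burns and R. Spatzier, {\em On topological Tits buildings and their classification}, Publ. Math. IH\'ES {\bf 65} (1987), 5--34.

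\bibitem{E} E. G. Effros, {\em Transformation groups and $C^*$-algebras}, Ann. of Math. (2) {\bf 81} (1965), 38--55.

\bibitem{GM} J. Giblin and V. Markovic, {\em Classification of continuously transitive circle groups}, Geom. Topol. {\bf 10} (2006), 1319--1346.

\bibitem{GW} E. Glasner and B. Weiss, {\em The universal minimal system for the group of homeomorphisms of the Cantor set}, Fund. Math. {\bf 176} (2003), 277--289.

\bibitem{GTZ} Y. Gutman, T. Tsankov and A. Zucker, {\em Universal minimal flows of homeomorphism groups of high-dimensional manifolds are not metrizable}, Math. Ann. {\bf 379} (2021), 1605--1622.

\bibitem{Iy} S. Iyer, {\em Universal minimal flows of homeomorphism groups of continua}, arXiv:2606.20407.

\bibitem{LOS} J. Lindenstrauss, G. Olsen and Y. Sternfeld, {\em The Poulsen simplex}, Ann. Inst. Fourier {\bf 28} (1978), 91--114.

\bibitem{P} V. G. Pestov, {\em On free actions, minimal flows, and a problem by Ellis}, Trans. Amer. Math. Soc. {\bf 350} (1998), 4149--4165.

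\bibitem{Un} G. S. Ungar, {\em On all kinds of homogeneous spaces}, Trans. Amer. Math. Soc. {\bf 212} (1975), 393--400.

\bibitem{U1} V. Uspenskij, {\em On universal minimal compact $G$-spaces}, Topology Proc. {\bf 25} (2000), 301--308; arXiv:math/0006081.

\bibitem{U2} V. Uspenskij, {\em The Roelcke compactification of groups of homeomorphisms}, Topology Appl. {\bf 111} (2001), 195--205.

\bibitem{V} W. A. Veech, {\em Topological dynamics}, Bull. Amer. Math. Soc. {\bf 83} (1977), 775--830.

\end{thebibliography}

\end{document}
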